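# Geometric formality beyond dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotschick proved that a geometrically formal manifold of dimension at most four has the real cohomology algebra of a compact symmetric space. We determine all real cohomology algebras of geometrically formal 5-manifolds, and of geometrically formal $n$-manifolds with $b_1\ge n-4$. We prove Kotschick's conclusion for 5-manifolds with finite fundamental group and for 6-manifolds with $b_3=0$. We also show that it fails for simply connected manifolds in dimension 32.

## 1. Introduction

A Riemannian metric is *formal* if wedge products of harmonic forms are harmonic. A *geometrically formal* manifold is a closed, connected, oriented smooth manifold admitting such a metric. Cohomology has real coefficients, and "symmetric space" means a compact globally symmetric space.

### Previous results

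Kotschick [K1] proved that a geometrically formal manifold of dimension at most four has the cohomology algebra of a symmetric space. The question of how far this extends is recorded by Grosjean and Nagy [GN]. The strongest extensions I know are the following.

* Terzić [T1, T2] obtained the same conclusion for simply connected *rationally elliptic* manifolds of dimension five, and studied the elliptic case in dimension seven. In dimension six she proved it for simply connected manifolds with $b_2\le2$ and $b_3=0$, and for simply connected biquotients with $b_2=3$. This extended work of Kotschick and Terzić [KT].
* Grosjean and Nagy [GN] proved that many geometrically formal 6-manifolds with $b_2\geq2$ are symplectic.
* There are classifications under curvature assumptions [AZ, B, K2].

On the side of examples, Kasuya [Ka] constructed formal metrics on solvmanifolds with semisimple monodromy. Kotschick and Terzić [KT] found simply connected geometrically formal manifolds that are not homotopy equivalent to symmetric spaces. Their examples still have the real cohomology of products of spheres.

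### New results

Put $X_{p,q}=p\,\mathbb{CP}^2\#\,q\,\overline{\mathbb{CP}}{}^2$, with $X_{0,0}=S^4$, and let
$$\mathcal S=\{(0,0),(1,0),(1,1),(2,0),(2,2),(3,1),(3,3)\}.$$

**Theorem A.** *Exactly thirteen graded algebras occur as the cohomology of a geometrically formal 5-manifold $M$. They are those of*
$$S^5,\quad S^2\times S^3,\quad \#^3(S^2\times S^3),\quad S^1\times X_{p,q}\ \ ((p,q)\in\mathcal S),\quad T^2\times S^3,\quad T^3\times S^2,\quad T^5.$$
*Exactly five are not cohomology algebras of symmetric spaces: that of $\#^3(S^2\times S^3)$ and the four with $p\ge2$.*

*If $M$ has the cohomology of $\#^3(S^2\times S^3)$, then a double cover of $M$ fibres over the circle. Consequently, if $\pi_1(M)$ is finite, then $M$ has the cohomology of $S^5$ or $S^2\times S^3$.*

This removes the ellipticity hypothesis in dimension five. In particular, $\#^k(S^2\times S^3)$ is not geometrically formal for any $k\ge2$.

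**Theorem B.** *For every $n\ge5$, the cohomology algebras of geometrically formal $n$-manifolds with $b_1\ge n-4$ are exactly those of*
$$T^n,\qquad T^{n-2}\times S^2,\qquad T^{n-3}\times S^3,\qquad T^{n-4}\times X_{p,q}\quad((p,q)\in\mathcal S).$$

**Theorem C.** *A geometrically formal 6-manifold with $b_3=0$ has the cohomology algebra of one of the symmetric spaces*
$$S^6,\quad \mathbb{CP}^3,\quad S^2\times S^4,\quad S^2\times\mathbb{CP}^2,\quad (S^2)^3,\quad S^1\times S^5,\quad T^2\times S^4.$$

There is no assumption on $b_2$ or $\pi_1$. By Theorem B, the conclusion that the algebra is that of a symmetric space fails without the assumption on $b_3$.

**Theorem D.** *Every closed oriented $2\ell$-manifold with cohomology $\mathbb R[x]/(x^3)$, where $\deg x=\ell\ge4$, is geometrically formal. In particular, there are simply connected geometrically formal 32-manifolds whose cohomology algebra is not that of any symmetric space.*

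The examples realising the lists in Theorems A and B come from standard constructions. The new content of these theorems is the completeness of the lists and the restriction on $\pi_1$. To my knowledge, Theorem D gives the first simply connected geometrically formal manifolds without the cohomology of a symmetric space. I do not determine the least dimension of such an example. By [K1] and Theorems A and D, it lies between 6 and 32.

## 2. Splitting off the harmonic 1-forms

Fix a formal metric on $M^n$, and let $\mathcal H\cong H^*(M)$ be its algebra of harmonic forms. For $\alpha,\beta\in\mathcal H^j$, the form $\alpha\wedge*\beta$ is harmonic, so $\langle\alpha,\beta\rangle$ is constant [K1]. Thus evaluation at any point $x$ embeds $\mathcal H$ in $\Lambda T_x^*M$.

Let $\alpha_1,\dots,\alpha_k$ be a pointwise orthonormal basis of $\mathcal H^1$, and put $E=\bigcap\ker\alpha_i$. Contraction $\iota_i$ with the vector dual to $\alpha_i$ equals $\pm*(\alpha_i\wedge*\,\cdot\,)$, so it preserves $\mathcal H$. Repeated use of $\varphi=\iota_i(\alpha_i\wedge\varphi)+\alpha_i\wedge\iota_i\varphi$ gives
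$$\mathcal H=\Lambda(\alpha_1,\dots,\alpha_k)\otimes A,\qquad A=\mathcal H\cap\Gamma(\Lambda E^*).\tag{1}$$
The algebra $A$ has $A^1=0$. It is preserved by the Hodge star of $E$, which is $\pm*(\alpha_1\wedge\dots\wedge\alpha_k\wedge\cdot\,)$.

It follows that $E$ cannot have rank one, and that $A$ is the cohomology of a point, $S^2$ or $S^3$ if $E$ has rank $0$, $2$ or $3$.

If $E$ has rank four, then $A^2$ splits into self-dual and anti-self-dual parts of dimensions $p,q\le3$, and $A\cong H^*(X_{p,q})$. We orient $E$ so that $p\ge q$.

## 3. Proof of Theorem B

### 3.1. The restriction on $(p,q)$

By §2 we may assume $k=n-4\ge1$. We must prove that $p+q$ is even whenever $p\ge2$.

Integration of the $\alpha_i$ gives the Albanese map $M\to T^k$. It is a submersion and is surjective on fundamental groups. Hence it is a fibre bundle with connected fibre $F$ tangent to $E$. The monodromy action of $\pi=\mathbb Z^k$ on $H^*(F)$ comes from orientation-preserving diffeomorphisms.

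**Lemma 1.** *We have $H^1(F)^\pi=0$, and restriction is an isomorphism $A^2\to H^2(F)^\pi$.*

*Proof.* By (1), $H^*(T^k)$ injects into $H^*(M)$. So all differentials into the bottom row of the Serre spectral sequence vanish. In particular $H^1(M)\to H^1(F)^\pi$ is onto. This map is zero, which proves the first claim.

The complexification of $H^1(F)$ has a filtration whose quotients are characters of $\pi$. None is trivial, since commuting operators with a trivial common weight have a common fixed vector. A nontrivial character of $\mathbb Z^k$ has vanishing cohomology. Hence the row $H^*(\pi;H^1(F))$ vanishes, and $H^2(M)\to H^2(F)^\pi$ is onto.

By (1), the image of this map is the image of $A^2$. The intersection form of $F$ pulls back to a nondegenerate form of type $(p,q)$ on $A^2$, so restriction is injective on $A^2$. ∎

Suppose $p\ge2$, and choose orthonormal self-dual forms $\omega_1,\omega_2\in A^2$. On $F$, the closed form $\Omega=\omega_1+i\omega_2$ satisfies $\Omega^2=0$ and $\Omega\wedge\bar\Omega>0$. It is therefore a nowhere vanishing holomorphic 2-form for a complex structure inducing the given orientation. By the classification of surfaces [BHPV], $F$ is a primary Kodaira surface, a complex torus or a K3 surface.

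**Kodaira surfaces.** Here $F$ is a nilmanifold with an invariant coframe satisfying $de^1=de^2=de^3=0$ and $de^4=e^1\wedge e^2$. By Malcev rigidity, a diffeomorphism acts on cohomology through a Lie algebra automorphism. This preserves
$$V=\langle e^1,e^2\rangle\subset H^1(F)=\langle e^1,e^2,e^3\rangle.$$
Let $D$ be its determinant on $V$ and $c$ its eigenvalue on $H^1(F)/V$. It multiplies $e^4$ by $D$ modulo $H^1(F)$. Degree one gives $D^2c=1$, and integrality on $H^1$ gives $Dc=\pm1$. Thus $c=1$. The trivial character of $\pi$ therefore occurs in $H^1(F)$, contradicting Lemma 1.

**Tori.** The action on $H_1(F;\mathbb R)=\mathbb C^2$ preserves $[\Omega]$, so its image is an abelian subgroup $\Gamma\subset SL_2(\mathbb C)$. Identify $H^{1,1}(F;\mathbb R)$ with the Hermitian forms on $\mathbb C^2$. The intersection form is then a multiple of the determinant. By Lemma 1, the fixed subspace $N$ is nondegenerate of dimension $p+q-2$.

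If $N\ne0$, it contains a nondegenerate Hermitian form $h$. Then $\Gamma\subset SU(h)$, and $h^\perp$ is the adjoint representation, with complexification $\mathfrak{sl}_2(\mathbb C)$. If $\Gamma$ is central, it fixes all three dimensions. Otherwise its fixed space in $\mathfrak{sl}_2(\mathbb C)$ is the line spanned by the trace-free part of a noncentral element of $\Gamma$. Hence $\dim N\in\{0,2,4\}$, and $p+q$ is even.

**K3 surfaces.** For every metric on a K3 surface, every anti-self-dual harmonic form has a zero [K1, §6]. Hence $q=0$, and it remains to exclude $p=3$.

If $p=3$, a third self-dual form $\omega_3$, orthogonal to $\omega_1$ and $\omega_2$, is a Kähler form up to sign. The image $\Gamma$ of $\pi$ in $O(H^2(F;\mathbb Z))$ fixes a maximal positive subspace pointwise, so it is finite. It fixes $[\Omega]$ and a Kähler class. By the strong Torelli theorem [BHPV], it is induced by a finite abelian group of symplectic automorphisms of $F$.

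Nikulin's classification [N] shows that, for every such group, the orthogonal complement of the invariant lattice has rank at most 18. Thus $p+q=\dim H^2(F)^\pi\ge22-18=4$, a contradiction.

### 3.2. Realisation

Products of tori with $S^2$, $S^3$, $S^4$, $\mathbb{CP}^2$ and $S^2\times S^2$ realise all the listed algebras except those with $p\ge2$. Products of formal metrics are formal, so it suffices to realise the remaining four when $n=5$. We use torus bundles, as in [Ka].

Let $L\in SL_2(\mathbb Z[i])$ be diagonalisable, with eigenvalues $\lambda,\lambda^{-1}\ne1$ and corresponding linear coordinates $z,w$. On $(\mathbb C^2/\mathbb Z[i]^2)\times\mathbb R$, the metric
$$|\lambda|^{2t}|dz|^2+|\lambda|^{-2t}|dw|^2+dt^2$$
is invariant under $(v,t)\mapsto(Lv,t-1)$. It descends to the mapping torus.

Let $I$ be the algebra of $L$-invariant constant forms on $\mathbb C^2$. Its complexification is spanned by monomials in $dz,d\bar z,dw,d\bar w$. Each of these invariant monomials is also fixed by $\operatorname{diag}(|\lambda|^t,|\lambda|^{-t})$. The Hodge star of the fibre therefore acts on $I$ independently of $t$, and it preserves $I$ since $\det L=1$.

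So $I\oplus dt\wedge I$ is an algebra of closed forms preserved by $*$. By the Wang sequence it has the dimension of the total cohomology. It is thus the space of all harmonic forms, and the metric is formal.

We have $I^1=0$. The forms $dz\wedge dw$, $dz\wedge d\bar z$, $dw\wedge d\bar w$, $dz\wedge d\bar w$ have eigenvalues $1$, $|\lambda|^2$, $|\lambda|^{-2}$, $\lambda/\bar\lambda$. This gives the following types for $I^2$.

| $L$ | $\lambda$ | $(p,q)$ |
|---|---|---|
| $-\mathrm{Id}$ | $-1$ | $(3,3)$ |
| $\operatorname{diag}(i,-i)$ | $i$ | $(3,1)$ |
| $\begin{pmatrix}2&1\\1&1\end{pmatrix}$ | $(3+\sqrt5)/2$ | $(2,2)$ |
| $\begin{pmatrix}0&-1\\1&i\end{pmatrix}$ | $i(1+\sqrt5)/2$ | $(2,0)$ |

This proves Theorem B. ∎

## 4. Proof of Theorem A

### 4.1. The list of algebras

Theorem B covers $b_1>0$. For $b_1=0$ we use Atiyah's vanishing theorem for the Kervaire semicharacteristic [At]. We recall his argument in the form needed.

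**Lemma 2.** *If a closed oriented 5-manifold has an oriented 2-plane field, then $b_0+b_2+b_4$ is even.*

*Proof.* Put $c(v)=v\wedge\cdot-\iota_v$ and $\hat c(v)=v\wedge\cdot+\iota_v$. With $e_1,\dots,e_5$ an oriented orthonormal frame, the operator $D=c(e_1)\cdots c(e_5)(d+d^*)$ on even forms is real, elliptic and skew-adjoint. Its kernel has dimension $b_0+b_2+b_4$.

An oriented orthonormal basis $u,v$ of the plane field defines a global orthogonal complex structure $J=\hat c(u)\hat c(v)$, which commutes with the symbol of $D$. So $\frac12(D+JDJ^{-1})$ is skew-adjoint, has the same symbol as $D$, and has even-dimensional kernel. The kernel dimension modulo two is a homotopy invariant of real skew-adjoint elliptic operators [AS]. ∎

Let $M^5$ have a formal metric and $b_1=0$. Then $\mathcal H^4=0$, so all products of harmonic 2-forms vanish identically. At each point, the nonzero elements of $\mathcal H^2$ are thus decomposable, and their planes meet pairwise in at least a line. Such a family of planes either has a common line or lies in a common 3-space. Hence $b_2\le4$.

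A nonzero harmonic 2-form defines an oriented plane field. By Lemma 2, $b_2\in\{0,1,3\}$. Poincaré duality then determines the algebra.

The values $0$ and $1$ are realised by $S^5$ and $S^2\times S^3$. For $b_2=3$, take the quotient of $T^3\times S^2$ by the free orientation-preserving isometry $(x,y)\mapsto(-x,-y)$. Its harmonic forms are the invariant parallel forms, so its metric is formal. It has $b_1=0$ and $b_2=3$.

The thirteen algebras are distinguished by their Betti numbers and by $(p,q)$. Eight visibly belong to symmetric spaces. To exclude the other five, write a symmetric space as $G/K$ with $G$ compact and connected. Its cohomology modulo the ideal generated by $H^1$ is $\Lambda(\bigoplus\mathfrak p_i^*)^K$, where the $\mathfrak p_i$ are the non-flat irreducible factors, each preserved by $K$.

The degree-two part of this algebra has a basis of Kähler forms of distinct factors. Products of nonzero forms on distinct factors are nonzero. If the algebra vanishes in degree six, there are therefore at most two basis elements, and if there are two, both have square zero. This excludes $\#^3(S^2\times S^3)$ and all cases with $p\ge2$, including those in Theorem B.

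### 4.2. The double cover

Now suppose $b_1=0$ and $b_2=3$. Let $\omega_1,\omega_2,\omega_3$ be an orthonormal basis of $\mathcal H^2$. At each point their span is either $\Lambda^2V$ or $e^0\wedge V$, where $V$ is a 3-space of covectors and $e^0\perp V$. These types are disjoint compact $O(5)$-orbits, so the type is constant on $M$.

In each case we construct a nowhere vanishing closed 1-form on a double cover $\hat M$. Then $\hat M$ fibres over the circle by Tischler's theorem [Ti], and it is connected because $b_1(M)=0$. We write $e^{ij}=e^i\wedge e^j$, and so on. The indices $i,j,k$ range over $1,2,3$.

**Case 1: the span is $\Lambda^2V$.** After possibly changing the sign of $\omega_1$, we have $(\omega_1,\omega_2,\omega_3)=(e^{23},e^{31},e^{12})$ for an orthonormal basis of $V$, unique up to a common sign. The two choices define $\hat M$. There we have $*\omega_i=e^i\wedge\sigma$, with $\sigma$ an area form of $V^\perp$.

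Let $Z$ be a vector field annihilated by $V$, and put $\zeta^i=\iota_Zde^i$. Contracting $d(e^{ij})=0$ with $Z$ gives $\zeta^i\wedge e^j+e^i\wedge\zeta^j=0$ for $i\neq j$. So $\zeta^i=c_ie^i$ with $c_i+c_j=0$, and all $\zeta^i$ vanish. Thus $de^i\in\Lambda^2V$.

Write the component of $d\sigma$ in $V\otimes\Lambda^2V^\perp$ as $\tau\wedge\sigma$. From $d(e^i\wedge\sigma)=0$ we get $de^i=e^i\wedge\tau$. Then $0=d(e^{ij})=-2e^{ij}\wedge\tau$ for all $i,j$. So $\tau=0$, and the $e^i$ are closed.

**Case 2: the span is $e^0\wedge V$.** The two choices of the unit covector $e^0$ define $\hat M$. On $\hat M$ there is a unique oriented orthonormal coframe $e^0,\dots,e^4$ with $\omega_i=e^{0i}$. The forms $e^{0i}$ and $e^{ij4}$ are closed.

*Step 1: structure equations.* We claim that there are a unique 1-form $\theta$, functions $m_i$ and a section $\gamma$ of $\Lambda^2V$ such that
$$de^0=-\theta\wedge e^0,\qquad de^i=\theta\wedge e^i+m_ie^{04},\qquad de^4=-2\theta\wedge e^4+\gamma.\tag{2}$$

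Closedness of $e^{0i}$ gives $e^0\wedge de^0\wedge e^i=0$ for all three $i$, and hence $e^0\wedge de^0=0$. Choose $\theta$ satisfying the first equation. Using $d(e^{0i})=0$ again, we can write
$$de^i=\theta\wedge e^i+e^0\wedge\mu_i,\qquad de^4=-2\theta\wedge e^4+\gamma+e^0\wedge\nu,$$
where $\mu_i,\gamma,\nu$ do not involve $e^0$. The equation $d(e^{ij4})=0$ becomes
$$e^{ij}\wedge\gamma=0,\qquad \mu_i\wedge e^{j4}+e^i\wedge\mu_j\wedge e^4+e^{ij}\wedge\nu=0.$$
The first condition, for all $i\neq j$, says $\gamma\in\Lambda^2V$. Write $\mu_i=\sum_j\mu_{ij}e^j+m_ie^4$ and $\nu=\sum_j\nu_je^j+\nu_4e^4$. For distinct $i,j,k$, the second condition says
$$\nu_k=\mu_{ik}=\mu_{jk}=0,\qquad \mu_{ii}+\mu_{jj}+\nu_4=0.$$
So $\mu_i=ce^i+m_ie^4$ and $\nu=-2ce^4$ for a single function $c$. Replacing $\theta$ by $\theta+ce^0$ gives (2).

The first equation of (2) determines $\theta$ modulo $e^0$, and the second then determines it completely. The deck transformation negates $e^0,\dots,e^3$ and fixes $e^4$. By uniqueness, $\theta$ descends to $M$.

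*Step 2: the form $d\theta$.* Differentiating the first equation of (2) gives $d\theta\wedge e^0=0$. So $d\theta=e^0\wedge\psi+\kappa e^{04}$, with $\psi\in V$ and $\kappa$ a function. From (2),
$$d(e^{04})=-3\theta\wedge e^{04}-e^0\wedge\gamma.\tag{3}$$
Differentiating the second equation of (2) now gives
$$d\theta\wedge e^i+(dm_i-4m_i\theta)\wedge e^{04}-m_ie^0\wedge\gamma=0.\tag{4}$$
The terms without $e^4$ give $\psi\wedge e^i=m_i\gamma$. If $\psi\ne0$ at a point, the left sides span a 2-dimensional space, while the right sides span at most a line. So $\psi=0$ and $d\theta=\kappa e^{04}$.

Let $X$ be the vector field dual to $e^1$, and put $s=\theta(X)$. Then
$$X\kappa=3s\kappa,\qquad Xm_1=4sm_1-\kappa,\qquad \operatorname{div}X=-s.\tag{5}$$
The first identity follows from $d(\kappa e^{04})=0$ and (3), and the second from (4). For the third, note that $\iota_X\mathrm{vol}=-e^0\wedge e^{234}$ and that $e^{234}$ is closed. Thus $d\iota_X\mathrm{vol}=-\theta\wedge\iota_X\mathrm{vol}=-s\,\mathrm{vol}$.

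*Step 3: $\kappa$ vanishes.* By (5), the open set $U=\{\kappa\ne0\}$ is invariant under the flow of $X$. Using the real cube root, define on $U$
$$Y=\kappa^{1/3}X,\qquad f=m_1\kappa^{-4/3}.$$
The field $Y$ is complete on $U$, being a bounded smooth multiple of a complete field. By (5),
$$\operatorname{div}Y=0,\qquad Yf=-1.$$
So the disjoint sets $\{r\le f<r+1\}$, $r\in\mathbb Z$, all have the same volume. They cover $U$, which has finite volume. Hence $U$ is empty.

Thus $\theta$ is closed. Since $b_1(M)=0$, we have $\theta=du$ for a function $u$. By (2), the nowhere vanishing form $\exp(u)\,e^0$ on $\hat M$ is closed.

Finally, if $\pi_1(M)$ is finite, then $b_1=0$ and no finite cover fibres over the circle, so $b_2\le1$. This proves Theorem A. ∎

## 5. Proof of Theorem C

If $k=b_1>0$, then (1) and $b_3=0$ force $k\le2$ and $A^2=A^3=0$. This gives the algebras of $S^1\times S^5$ and $T^2\times S^4$. From now on assume $b_1=0$, so all odd Betti numbers vanish.

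Algebraic identities among harmonic 2-forms were exploited in [GN]. We use a product special to dimension six.

A half-spin representation of $\mathrm{Spin}(6)=SU(4)$ gives an equivariant isomorphism $\rho$ from $\Lambda^2\mathbb R^6$ onto the trace-free Hermitian $4\times4$ matrices, with
$$\rho(ae^{12}+be^{34}+ce^{56})=\operatorname{diag}(a+b+c,\ a-b-c,\ -a+b-c,\ -a-b+c).\tag{6}$$
For these forms one checks $\rho(\alpha)^2=|\alpha|^2+\rho(*(\alpha\wedge\alpha))$. By equivariance this holds for every $\alpha$. Give $\mathcal J=\mathbb R\oplus\mathcal H^2$ the unital product determined by
$$\alpha\circ\beta=\langle\alpha,\beta\rangle+*(\alpha\wedge\beta).$$
By polarisation, evaluation at any point embeds $\mathcal J$ as a unital Jordan subalgebra of $\mathrm{Herm}_4(\mathbb C)$. The matrix trace is four times the scalar part, so the matrix rank of an idempotent does not depend on the point. Also,
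$$\chi(M)=2+2b_2=2\dim\mathcal J>0.$$

We use the classification of Euclidean Jordan algebras [FK]. The algebra $\mathcal J$ is a sum of simple ideals. A simple ideal of Jordan rank $r$ contains $\mathrm{Sym}_r(\mathbb R)$ as a subalgebra with the same unit. Those of rank one are $\mathbb R$. Those of rank three and dimension at most nine are $\mathrm{Sym}_3(\mathbb R)$ and $\mathrm{Herm}_3(\mathbb C)$.

Let $\mathcal I$ be a simple ideal of Jordan rank $r$, whose unit $P$ has matrix rank $w$. In any Hermitian representation of $\mathrm{Sym}_r(\mathbb R)$, the element $S=E_{ij}+E_{ji}$, $i\ne j$, maps the image of $E_{ii}$ isomorphically onto that of $E_{jj}$. This follows from $S^2=E_{ii}+E_{jj}$ and $S\circ E_{ii}=S\circ E_{jj}=S/2$. Hence $r$ divides $w$.

We show that $r\ge2$ is impossible. Recall that on a closed almost complex 6-manifold the Todd genus $c_1c_2/24$ is an integer, and $c_3=\chi$.

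**The case $w=4$.** Here $r$ is 2 or 4, so $\mathcal J$ contains two anticommuting involutions. They are trace-free. They are therefore orthonormal 2-forms $\alpha,\beta$ with $\alpha\wedge\alpha=\alpha\wedge\beta=\beta\wedge\beta=0$. Their planes meet in a line at every point. A line field forces $\chi=0$, a contradiction.

**The case $w=r=3$.** Here $\mathcal J=\mathbb R\oplus\mathcal I$ has dimension 7 or 10, so $\chi$ is 14 or 20. The stabiliser of $P$ in $SU(4)$ is $S(U(3)\times U(1))$. It acts on $\mathbb R^6$ as on the complex space $\operatorname{im}P\otimes\ker P$. So $P$ defines an almost complex structure, and $\mathcal I$ acts on $TM$ by Hermitian endomorphisms, preserving the Jordan product.

The elements $E_{ii}$ and $E_{ij}+E_{ji}$ then split $TM$ into three isomorphic complex line bundles. Hence $c_1c_2=9c_3$. Integrality gives $8\mid\chi$, a contradiction.

**The case $w=r=2$.** All elements of $\mathcal J$ commute with $P$, so $\dim\mathcal J\le8$ and $\chi\le16$. By (6), $2P-1$ equals $e^{12}$ in a suitable frame. It splits $TM=L\oplus Q$ into oriented bundles of ranks two and four.

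By (6) and equivariance, the trace-free matrices supported on $\operatorname{im}P$ correspond to $\Lambda^2_+Q^*$. Since $\dim\mathcal I\ge3$, this bundle has two independent sections. So $Q$ has an $SU(2)$-structure. For the resulting almost complex structure on $M$,
$$c_1c_2=c_1(L)c_2(Q)=c_3.$$
Thus $24\mid\chi$, again a contradiction.

Therefore $\mathcal J$ is spanned by mutually orthogonal projections, whose ranks form a partition of 4. Diagonalise them at one point. By (6), the five partitions give for $\mathcal H^2$ the spaces
$$0,\qquad\langle e^{12}+e^{34}+e^{56}\rangle,\qquad\langle e^{12}\rangle,\qquad\langle e^{12},e^{34}+e^{56}\rangle,\qquad\langle e^{12},e^{34},e^{56}\rangle.$$
Since $\mathcal H=\mathbb R\oplus\mathcal H^2\oplus*\mathcal H^2\oplus\mathbb R\,\mathrm{vol}$, we obtain the algebras of $S^6$, $\mathbb{CP}^3$, $S^2\times S^4$, $S^2\times\mathbb{CP}^2$ and $(S^2)^3$ respectively. ∎

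## 6. Proof of Theorem D

We remove the zeros of a middle-degree harmonic form by perturbing the metric, and then normalise its length conformally. The perturbation argument is in the spirit of Honda's transversality theorems [Ho], but needs only a rank estimate.

### 6.1. Harmonic forms without zeros

For an endomorphism $h$ of a Euclidean space, let $D_h$ be its extension to multivectors as a derivation. On forms put $(D_h\omega)(\xi)=\omega(D_h\xi)$.

**Lemma 3.** *Let $0\ne\omega\in\Lambda^\ell(\mathbb R^{2\ell})^*$. On trace-free symmetric endomorphisms, the map $h\mapsto D_h\omega$ has rank at least $\ell^2/2+1$.*

*Proof.* As in the theory of calibrations, scale $\omega$ so that its maximum on unit decomposable $\ell$-vectors is 1. Let the maximum be attained at $e=e_1\wedge\dots\wedge e_\ell$, where the $e_i$ are an orthonormal basis of a subspace $P$. For $C\in\operatorname{Hom}(P,P^\perp)$,
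$$f(C):=\omega(e_1+Ce_1,\dots,e_\ell+Ce_\ell)\le\det(1+C^TC)^{1/2}=1+\tfrac12|C|^2+O(|C|^4).$$
Extend $C$ by zero on $P^\perp$. The inequality shows that the linear term $\omega(D_Ce)$ of $f$ vanishes. It also shows that the Hessian $B$ of $f$ at $0$, given by $\langle BC,C'\rangle=\omega(D_CD_{C'}e)$, satisfies $B\le1$.

Since $f$ is affine in each matrix entry, $\operatorname{tr}B=0$. So $1+B$ has trace $\ell^2$ and eigenvalues at most 2. Its rank is therefore at least $\ell^2/2$.

For $h=C+C^T$ we have
$$(D_h\omega)(e)=0,\qquad (D_h\omega)(D_{C'}e)=\langle(1+B)C,C'\rangle.$$
These $h$ give at least $\ell^2/2$ independent forms vanishing on $e$. The endomorphism $h=1_P-1_{P^\perp}$ gives one more, since $(D_h\omega)(e)=\ell$. ∎

**Proposition 4.** *Let $M$ be closed, connected and oriented, of dimension $n=2\ell\ge8$, and let $0\ne a\in H^\ell(M)$. Every metric can be $C^\infty$-approximated by metrics for which the harmonic representative of $a$ has no zeros.*

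*Proof.* Fix a metric $g$. For a field $h$ of trace-free symmetric endomorphisms, let $\omega_h$ be the harmonic representative of $a$ for the metric $g(e^h\cdot,\cdot)$. Put $\omega=\omega_0$.

The new metric has the same volume form as $g$, and its inner product on forms is $\langle e^{-D_h}\cdot,\cdot\rangle$. Let $\Pi$ be the $L^2(g)$-orthogonal projection onto exact $\ell$-forms. Then $\omega_h-\omega$ is exact and $\Pi(e^{-D_h}\omega_h)=0$.

Since the dimension of the space of harmonic forms is constant, $\omega_h$ depends smoothly on $h$ in finite-dimensional families. Differentiating gives
$$T_x(h):=\frac{d}{dt}\Big|_{t=0}\omega_{th}(x)=\Pi(D_h\omega)(x).$$

We claim that $T_x$ has rank at least $n+1$ for every $x$. The operator $\Pi=dd^*\Delta^{-1}$, with $\Delta^{-1}$ the Green operator, is a classical pseudodifferential operator of order zero. Its principal symbol is $\xi\wedge\iota_\xi/|\xi|^2$. Its kernel is smooth off the diagonal, and the leading singularity is obtained by differentiating the Euclidean fundamental solution twice. In normal coordinates centred at $x$, this gives
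$$K(x,y)=c_n|y|^{-n}\big(\ell-n\,u\wedge\iota_u\big)+O(|y|^{1-n}),\qquad u=y/|y|,\quad c_n\ne0.$$
The operator $u\wedge\iota_u$ is a projection, so the operator in parentheses has eigenvalues $\pm\ell$. Hence $K(x,y)$ is invertible for all $y\ne x$ sufficiently close to $x$.

By unique continuation [Ar], we can choose such a $y$ with $\omega(y)\ne0$. The image of $T_x$ is finite-dimensional, hence closed. Letting $h$ concentrate at $y$, we see that it contains $K(x,y)D_{h_0}\omega(y)$ for every trace-free symmetric $h_0$. By Lemma 3 and $\ell\ge4$,
$$\operatorname{rank}T_x\ge\ell^2/2+1\ge n+1.$$

By compactness, there is a finite-dimensional space $W$ of fields $h$ on which every $T_x$ has rank at least $n+1$. In local trivialisations, the same bound holds for the $h$-derivative of $\omega_h(x)$ when $h$ lies in a small ball $W_0\subset W$ about $0$.

The set $\{(h,x)\in W_0\times M:\omega_h(x)=0\}$ is thus locally contained in submanifolds of codimension $n+1$. These have dimension $\dim W-1$, so the projection of this set to $W_0$ has measure zero. Any small $h$ outside the projection gives the required metric. ∎

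Now let $H^*(M)=\mathbb R[x]/(x^3)$ with $\deg x=\ell\ge4$. Choose $g$ so that the harmonic representative $\omega$ of $x$ has no zeros. Harmonicity in the middle degree is conformally invariant. For the metric $|\omega|_g^{2/\ell}g$, the form $\omega$ is therefore harmonic of length one.

Since $b_\ell=1$, we have $*\omega=\pm\omega$, so $\omega\wedge\omega=\pm\mathrm{vol}$. The harmonic forms are spanned by $1$, $\omega$ and $\mathrm{vol}$, so the metric is formal.

### 6.2. Comparison with symmetric spaces

Su [Su, Theorem 1.1] proved that there are simply connected closed smooth 32-manifolds with rational cohomology $\mathbb Q[x]/(x^3)$, $\deg x=16$. By §6.1 they are geometrically formal. They have Euler characteristic 3, so the next lemma completes the proof of Theorem D. It allows symmetric spaces that are neither simply connected nor orientable.

**Lemma 5.** *A symmetric space of Euler characteristic 3 has no cohomology above degree 28.*

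*Proof.* Write the space as $G/K$, with $G$ compact and connected. Since $\chi>0$, the group $K$ contains a maximal torus $T$ of $G$. We may therefore take $G=\prod G_i$ with the $G_i$ simple and simply connected. The involution is inner, so $K^0=\prod K_i$ with each $G_i/K_i$ symmetric.

Let $W=\prod W_i$ be the Weyl group, and put $W_K=N_K(T)/T$. The standard formulas give
$$[W:W_K]=\chi(G/K)=3,\qquad H^*(G/K)=H^*(G/T)^{W_K}.$$
The action on cosets gives a homomorphism $W\to S_3$. It is onto, because its image is transitive and generated by involutions.

The images of the $W_i$ are mutually commuting normal subgroups generated by involutions. So one factor, say $W_1$, maps onto $S_3$, and all the others lie in the kernel, hence in $W_K$. It follows that $H^*(G/K)$ embeds in $H^*(G_1/K_1)$.

Suppose $G_1$ has rank at least five. Every simple edge of its Dynkin diagram then lies in a subdiagram $A_4$. Every homomorphism $S_5\to S_3$ factors through the sign, so the reflections at the ends of such an edge have the same image. Any other two simple reflections satisfy $(st)^4=1$, so their images in $S_3$ commute. The image of $W_1$ is then abelian, a contradiction.

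Thus $G_1$ has rank at most four and dimension at most 52. The standard bound for symmetric pairs gives
$$\dim G_1/K_1\le\tfrac12(\dim G_1+\operatorname{rank}G_1)\le28.\qquad∎$$

## References

[AZ] M. Amann, W. Ziller, *Geometrically formal homogeneous metrics of positive curvature*, J. Geom. Anal. 26 (2016).

[Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

[At] M. F. Atiyah, *Vector fields on manifolds*, Westdeutscher Verlag, 1970.

[AS] M. F. Atiyah, I. M. Singer, *Index theory for skew-adjoint Fredholm operators*, Publ. Math. IHÉS 37 (1969).

[B] C. Bär, *Geometrically formal 4-manifolds with nonnegative sectional curvature*, Comm. Anal. Geom. 23 (2015).

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

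[FK] J. Faraut, A. Korányi, *Analysis on symmetric cones*, Oxford University Press, 1994.

[GN] J.-F. Grosjean, P.-A. Nagy, *On the cohomology algebra of some classes of geometrically formal manifolds*, arXiv:math/0606095.

[Ho] K. Honda, *Transversality theorems for harmonic forms*, Rocky Mountain J. Math. 34 (2004).

[Ka] H. Kasuya, *Geometrical formality of solvmanifolds and solvable Lie type geometries*, arXiv:1207.2390.

[K1] D. Kotschick, *On products of harmonic forms*, Duke Math. J. 107 (2001); arXiv:math/0004009.

[K2] D. Kotschick, *Geometric formality and non-negative scalar curvature*, Pure Appl. Math. Q. 13 (2017).

[KT] D. Kotschick, S. Terzić, *Geometric formality of homogeneous spaces and of biquotients*, arXiv:0901.2267.

[N] V. V. Nikulin, *Finite groups of automorphisms of Kählerian K3 surfaces*, Trudy Moskov. Mat. Obshch. 38 (1979).

[Su] Z. Su, *Rational analogs of projective planes*, Algebr. Geom. Topol. 14 (2014); arXiv:1010.3274.

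[T1] S. Terzić, *Geometric formality of rationally elliptic manifolds in small dimensions*, arXiv:1601.05612.

[T2] S. Terzić, *On geometric formality of rationally elliptic manifolds in dimensions 6 and 7*, arXiv:1701.04479.

[Ti] D. Tischler, *On fibering certain foliated manifolds over $S^1$*, Topology 9 (1970).
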